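\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=33mm,right=33mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Yd}{\mathcal{Y}^d}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Homogenization of a stationary mean-field game: a short proof]
{A short proof of the two-scale homogenization\\ of a stationary mean-field game}
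\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferreira, Gomes, and Yang on the
homogenization of a first-order stationary mean-field game with a quadratic
Hamiltonian and a logarithmic coupling. We isolate a class of integrands with
exponential growth that contains both the original integrand and the homogenized
one. A single gradient estimate for this class solves the cell problem and the
homogenized problem, and a single convexity inequality gives all the convergences.
The proof uses only textbook linear elliptic theory. It also removes the
separability assumption on the potential and yields strong convergence up to
correctors.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe Nash equilibria among a very large number of
identical agents. In the formulation that goes back to Lasry and Lions \cite{LL} and
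to Huang, Malham\'e, and Caines \cite{HMC}, an equilibrium solves a Hamilton--Jacobi
equation for the value function coupled with a transport equation for the density.
We revisit the homogenization theorem of Ferreira, Gomes, and Yang \cite{FGY}, which
concerns the following game in a finely periodic environment.

\begin{problem}\label{P:eps}
The data are $P\in\Rr^d$, $\epsilon>0$, and a smooth potential $V=V(x,y)$ on
$\Tt^d\times\Rr^d$ that is periodic in $y$ with cell $\Yd=[0,1)^d$. The unknowns are
$u_\epsilon,m_\epsilon\in C^\infty(\Tt^d)$, with $m_\epsilon>0$, and
$\ol H_\epsilon\in\Rr$, subject to
\begin{equation}\label{eq:eps}
\begin{cases}
\frac12|P+\nabla u_\epsilon|^2+V(x,\frac x\epsilon)=\ln m_\epsilon+\ol H_\epsilon
 &\text{in }\Tt^d,\\
\div\big(m_\epsilon(P+\nabla u_\epsilon)\big)=0&\text{in }\Tt^d,\\
\int_{\Tt^d}u_\epsilon\,dx=0,\quad\int_{\Tt^d}m_\epsilon\,dx=1.
\end{cases}
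\end{equation}
\end{problem}

As in Evans' approach to weak KAM theory \cite{Ev}, this is the Euler--Lagrange
system of an exponential functional, namely
\[
I_\epsilon[u]=\int_{\Tt^d}E\Big(x,\frac x\epsilon,P+\nabla u\Big)dx,
\qquad\text{where}\quad E(x,y,\xi)=e^{\frac{|\xi|^2}2+V(x,y)}.
\]

For time-dependent MFGs with small viscosity, homogenization was studied by Cesaroni,
Dirr, and Marchi \cite{CDM} and by Lions and Souganidis \cite{LS}; an associated cell
problem is examined in \cite{CCCM}. For local couplings, the convergence theorem in
\cite{LS} assumes that the limit system has a classical solution. In \cite{FGY}, the
smoothness of the limit is part of the conclusion, and it accounts for most of the
work. The limit is expressed through the two-scale convergence of Nguetseng
\cite{Ng} and Allaire \cite{Al} and is characterized by the problems below. In their
statements, $P$ and $V$ are as in Problem~\ref{P:eps}, the exponents
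$\alpha\in(0,1)$ and $p\in(1,\infty)$ are arbitrary, and $\#$ indicates periodicity
in $y$.

\begin{problem}[Two-scale homogenized problem]\label{P:two}
Determine $u_0\in C^\infty(\Tt^d)$ with zero average,
$u_1\in C^\infty(\Tt^d;C^{2,\alpha}_\#(\Yd)/\Rr)$, a positive
$m\in C^\infty(\Tt^d;C^{1,\alpha}_\#(\Yd))$ with
$\int_{\Tt^d}\int_{\Yd}m\,dydx=1$, and $\ol H\in\Rr$ such that, in $\Tt^d\times\Yd$,
\begin{equation}\label{eq:two}
\begin{cases}
\frac12|P+\nabla u_0+\nabla_yu_1|^2+V=\ln m+\ol H,\\
\div_x\int_{\Yd}m\,(P+\nabla u_0+\nabla_yu_1)\,dy=0,\\
\div_y\big(m\,(P+\nabla u_0+\nabla_yu_1)\big)=0.
\end{cases}
\end{equation}
\end{problem}

\begin{problem}[Cell problem]\label{P:cell}
Given $(x,\Lambda)\in\Tt^d\times\Rr^d$, determine
$\wt w\in C^{2,\alpha}_\#(\Yd)/\Rr$, a positive $\wt m\in C^{1,\alpha}_\#(\Yd)$, and
$\wt H=\wt H(x,\Lambda)\in\Rr$ such that, in $\Yd$,
\begin{equation}\label{eq:cell}
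\begin{cases}
\frac12|\Lambda+\nabla_y\wt w|^2+V(x,y)=\ln\wt m+\wt H,\\
\div_y\big(\wt m\,(\Lambda+\nabla_y\wt w)\big)=0,\\
\int_{\Yd}\wt m\,dy=1.
\end{cases}
\end{equation}
\end{problem}

\begin{problem}[Homogenized problem]\label{P:hom}
With $\wt H$ from Problem~\ref{P:cell}, determine $u_0\in C^\infty(\Tt^d)$ with zero
average, a positive $m_0\in C^\infty(\Tt^d)$, and $\ol H\in\Rr$ such that, in $\Tt^d$,
\begin{equation}\label{eq:hom}
\begin{cases}
\wt H(x,P+\nabla u_0)=\ln m_0+\ol H,\\
\div\big(m_0D_\Lambda\wt H(x,P+\nabla u_0)\big)=0,\\
\int_{\Tt^d}m_0\,dx=1.
\end{cases}
\end{equation}
\end{problem}

Each of these three systems has a variational counterpart.

\begin{problem}[Variational limit problems]\label{P:var}
Let $\mathcal U=\{u\in W^{1,p}(\Tt^d):\int_{\Tt^d}u\,dx=0\}$ and
$\mathcal W=W^{1,p}_\#(\Yd)/\Rr$. Minimize
\begin{align*}
\ol I[u,w]&=\int_{\Tt^d}\int_{\Yd}E(x,y,P+\nabla u+\nabla_yw)\,dydx
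 &&\text{over }\ \mathcal U\times L^p(\Tt^d;\mathcal W),\\
\wt I[x,\Lambda;w]&=\int_{\Yd}E(x,y,\Lambda+\nabla w)\,dy
 &&\text{over }\ \mathcal W,\\
\widehat I[u]&=\int_{\Tt^d}e^{\wt H(x,P+\nabla u)}\,dx
 &&\text{over }\ \mathcal U.
\end{align*}
\end{problem}

We prove the following theorem.

\begin{theorem}\label{T:main}
Let $d\ge1$, and let $(u_\epsilon,m_\epsilon,\ol H_\epsilon)$ solve
Problem~\ref{P:eps} along a sequence $\epsilon\to0$.
\begin{enumerate}
\item[(i)] For each $(x,\Lambda)$, Problem~\ref{P:cell} has exactly one solution.
Moreover, $\wt w$ is the only minimizer of $\wt I[x,\Lambda;\cdot]$, and the minimum
is $e^{\wt H(x,\Lambda)}$.
\item[(ii)] Problem~\ref{P:two} has exactly one solution, $(u_0,u_1,m,\ol H)$, and it
is smooth in $(x,y)$. With $m_0=\int_{\Yd}m(\cdot,y)\,dy$, the triple
$(u_0,m_0,\ol H)$ is the only solution to Problem~\ref{P:hom}. The only minimizers of
$\ol I$ and $\widehat I$ are $(u_0,u_1)$ and $u_0$, respectively.
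\item[(iii)] For all $q\in[1,\infty)$, $\nabla u_\epsilon$ weakly two-scale converges
to $\nabla u_0+\nabla_yu_1$ in $L^q$, and $u_\epsilon\rightharpoonup u_0$ in
$W^{1,q}(\Tt^d)$. The densities $m_\epsilon$ weakly two-scale converge to $m$ in
$L^1$, and $m_\epsilon\rightharpoonup m_0$ in $L^1(\Tt^d)$. Furthermore,
$\ol H_\epsilon\to\ol H$ and
\begin{equation}\label{eq:energies}
\lim_{\epsilon\to0}I_\epsilon[u_\epsilon]=\ol I[u_0,u_1]=\widehat I[u_0]=e^{\ol H}.
\end{equation}
\item[(iv)] For all $q\in[1,\infty)$,
\[
\big\|\nabla u_\epsilon-\nabla u_0-(\nabla_yu_1)(\cdot,\tfrac\cdot\epsilon)
\big\|_{L^q(\Tt^d)}
+\big\|m_\epsilon-m(\cdot,\tfrac\cdot\epsilon)\big\|_{L^1(\Tt^d)}\to0.
\]
\end{enumerate}
\end{theorem}

Parts (i)--(iii) contain the main theorem of \cite{FGY}, where it is further assumed
that $V(x,y)=\sum_{i=1}^dV_i(x,y_i)$. We are not aware of another proof of that
theorem, nor of an earlier treatment of non-separable potentials.

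\begin{remark}\label{R:eps}
In the expression $x/\epsilon$, we represent $x\in\Tt^d$ by its point in $[0,1)^d$.
By Proposition~\ref{Pr:exist}, Problem~\ref{P:eps} has a unique solution whenever
$V(x,x/\epsilon)$ is smooth on $\Tt^d$, for instance when $1/\epsilon\in\Nn$. We do
not assume that $1/\epsilon$ is an integer.
\end{remark}

The proof in \cite{FGY} has three stages. First, the cell problem is solved by Moser
iteration, H\"older estimates, and continuation. Second, the homogenized problem is
reduced to the existence theorem of \cite{Ev}. This requires bounds on all first and
second derivatives of $\wt H$ and the uniform convexity of $\wt H$. The latter is
derived from a lower bound on $\wt m$ that is uniform in $\Lambda$, and separability
enters at this point. Third, the limit is identified by two-scale compactness and
lower semicontinuity.

Our observation is that $e^{\wt H}$ is easier to handle than $\wt H$. It satisfies a
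structure condition, Definition~\ref{D:adm}, that it inherits from $E$ through the
Cauchy--Schwarz inequality, and this condition alone implies a gradient bound. Hence,
one existence result, used twice, replaces the first two stages. We neither prove nor
need the uniform lower bound on $\wt m$ or the uniform convexity of $\wt H$, and we do
not invoke the theorem of \cite{Ev}. For the third stage, we compare $u_\epsilon$
directly with the smooth limit, so that no two-scale compactness or semicontinuity
theorem is required.

The techniques we combine are classical. The scheme of a gradient bound followed by
continuation is that of \cite{Ev}. S\'anchez Morgado \cite{SM} also uses it for
mechanical Hamiltonians, together with the implicit function theorem for the
dependence on parameters. Our test functions are the usual ones in the regularity
theory for integrands with general growth; see \cite{Ma,MM,MNP}. The estimate in
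\cite{MNP}, however, requires the largest eigenvalue of the Hessian of the integrand
to be controlled in terms of the smallest one, which Definition~\ref{D:adm} does not
provide. We conclude the gradient bound with the truncation method of De Giorgi and
Stampacchia \cite{St}, in the form given in \cite[Chapter~2]{LU}. The derivative
formulas in Section~\ref{S:hom} are variants of those for $\wt H$ in \cite{FGY}.
Finally, Section~\ref{S:conv} uses the oscillating competitor of \cite{Al,FGY} and an
elementary case of the div--curl lemma of Murat and Tartar \cite{Mu}; comparisons with
a smooth two-scale ansatz appear in \cite{Al,CDM,LS}.

Section~\ref{S:two} contains the one fact about oscillating functions that we use. In
Section~\ref{S:exp}, we prove the gradient bound and the existence result. We apply
them to the limit problems in Section~\ref{S:hom} and complete the proof of
Theorem~\ref{T:main} in Section~\ref{S:conv}.

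\begin{notation}
We identify $\Tt^d=\Rr^d/\Zz^d$, and we regard periodic functions of $y$ as functions
on a second copy of $\Tt^d$, still denoted by $\Yd$. An integral without a specified
domain is taken over $\Tt^d$ with respect to $x$. For $\psi=\psi(x,y)$, we set
\[
\langle\psi\rangle(x)=\int_{\Yd}\psi(x,y)\,dy,\qquad
[\psi]_\epsilon(x)=\psi\Big(x,\frac x\epsilon\Big).
\]
For $F=F(x,\Lambda)$, the symbols $F_x$ and $F_\Lambda$ stand for the partial
gradients and $F_{\Lambda\Lambda}$ for the Hessian in $\Lambda$. The letters $C$ and
$c$ denote positive constants that may change from line to line.
\end{notation}

\section{Two-scale convergence}\label{S:two}

\begin{definition}
Let $q\in[1,\infty)$. Functions $w_\epsilon\in L^q(\Tt^d)$ weakly two-scale converge
to $w\in L^q(\Tt^d\times\Yd)$ in $L^q$ if
$\int w_\epsilon[\psi]_\epsilon\to\int\langle w\psi\rangle$ for each
$\psi\in C^\infty(\Tt^d\times\Yd)$.
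\end{definition}

\begin{lemma}\label{L:avg}
Let $w\in C(\Tt^d\times\Yd)$. Then $[w]_\epsilon\to\langle w\rangle$ weakly-$*$ in
$L^\infty(\Tt^d)$. Consequently, if $w_\epsilon-[w]_\epsilon\to0$ in $L^q(\Tt^d)$ for
some $q\in[1,\infty)$, then $w_\epsilon$ weakly two-scale converges to $w$ in $L^q$
and $w_\epsilon\rightharpoonup\langle w\rangle$ in $L^q(\Tt^d)$.
\end{lemma}

\begin{proof}
For $w=a(x)e^{2\pi ik\cdot y}$ with $k\in\Zz^d$, the first claim is the
Riemann--Lebesgue lemma. The general case follows by uniform approximation with
trigonometric polynomials. For the second claim, apply the first to $w\psi$ and to $w$.
\end{proof}

\section{Integrands with exponential growth}\label{S:exp}

In this section, we solve
\begin{equation}\label{eq:EL}
\div\big(F_\Lambda(x,P+\nabla u)\big)=0\quad\text{in }\Tt^d,\qquad\int u=0,
\end{equation}
for the following class of integrands.

\begin{definition}\label{D:adm}
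A function $F\in C^\infty(\Tt^d\times\Rr^d)$ is admissible with constant $K\ge1$ if,
at every $(x,\Lambda)$ and for every $\xi\in\Rr^d$,
\begin{gather}
K^{-1}e^{|\Lambda|^2/2}\le F\le Ke^{|\Lambda|^2/2},\qquad|F_x|\le KF,\label{eq:A1}\\
|\xi|^2+\frac1F\Big((F_\Lambda\cdot\xi)^2+\sum_{k=1}^d(F_{\Lambda x_k}\cdot\xi)^2\Big)
\le K\,\xi^TF_{\Lambda\Lambda}\xi.\label{eq:A2}
\end{gather}
\end{definition}

\begin{remark}\label{R:adm}
If $W\in C^\infty(\Tt^d)$, then $F=e^{|\Lambda|^2/2+W(x)}$ is admissible with
$K=e^{\|W\|_\infty}(1+\|\nabla W\|_\infty^2)$. Indeed, $F_\Lambda=F\Lambda$,
$F_{\Lambda x_k}=W_{x_k}F\Lambda$, and
$\xi^TF_{\Lambda\Lambda}\xi=F\,(|\xi|^2+(\Lambda\cdot\xi)^2)$. Moreover, the
integrands that are admissible with a given constant form a convex set, because
$(a,s)\mapsto a^2/s$ is convex for $s>0$.
\end{remark}

\subsection{Uniqueness}

\begin{lemma}\label{L:uniq}
Let $F$ be admissible, and let $u\in C^2(\Tt^d)$ solve \eqref{eq:EL}. Then $u$ is the
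only minimizer of $\int F(x,P+\nabla v)$ among $v\in W^{1,1}(\Tt^d)$ with zero
average. In particular, \eqref{eq:EL} has at most one $C^2$ solution.
\end{lemma}

\begin{proof}
By \eqref{eq:A2}, $F_{\Lambda\Lambda}\ge K^{-1}\mathrm{Id}$. We expand $F$ around
$P+\nabla u$ and integrate. The linear term vanishes by \eqref{eq:EL}, and we obtain
\[
\int F(x,P+\nabla v)\ge\int F(x,P+\nabla u)+\frac1{2K}\int|\nabla v-\nabla u|^2.
\qedhere
\]
\end{proof}

\subsection{A priori estimates}

Condition \eqref{eq:A2} gives strong ellipticity in the direction $F_\Lambda$, but
only a constant lower bound in a general direction. We use the former to bound the
energy density in every $L^s$ with $s<\infty$. After that, the latter is enough to
bound the gradient.

\begin{proposition}\label{Pr:grad}
Let $F$ be admissible with constant $K$, and let $u\in C^\infty(\Tt^d)$ solve
\eqref{eq:EL}. Then $\|\nabla u\|_\infty\le C$, where $C$ depends only on $d$, $K$,
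and $|P|$.
\end{proposition}

\begin{proof}
Set $b=P+\nabla u$ and
\[
z=\tfrac12|b|^2,\quad f=F(x,b),\quad A=F_{\Lambda\Lambda}(x,b),\quad
g_k=F_{\Lambda x_k}(x,b),\quad|\xi|_A^2=\xi^TA\xi.
\]
By \eqref{eq:A1} and Lemma~\ref{L:uniq},
\begin{equation}\label{eq:fz}
K^{-1}e^z\le f\le Ke^z,\qquad\int f\le\int F(x,P)\le C.
\end{equation}

\emph{Step 1: an energy inequality.} Because $\partial_{x_k}b=\nabla b_k$,
differentiating \eqref{eq:EL} gives
\begin{equation}\label{eq:diff}
\div(A\nabla b_k+g_k)=0,\qquad k=1,\dots,d.
\end{equation}
Let $\eta:[0,\infty)\to[0,\infty)$ be nondecreasing, continuous, and piecewise $C^1$.
We test \eqref{eq:diff} with $\eta(z)b_k$, sum over $k$, and use
$\sum_kb_k\nabla b_k=\nabla z$. Writing $\eta$ and $\eta'$ for $\eta(z)$ and
$\eta'(z)$, we get
\[
\int\Big(\eta\sum_k|\nabla b_k|_A^2+\eta'|\nabla z|_A^2\Big)
=-\int\Big(\eta\sum_kg_k\cdot\nabla b_k+\eta'\sum_kb_k\,g_k\cdot\nabla z\Big).
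\]
By \eqref{eq:A2}, $|g_k\cdot\nabla b_k|\le\sqrt{Kf}\,|\nabla b_k|_A$ and
$|\sum_kb_k\,g_k\cdot\nabla z|\le\sqrt{2Kzf}\,|\nabla z|_A$. Thus, Young's inequality
yields
\[
\int\Big(\eta\sum_k|\nabla b_k|_A^2+\eta'|\nabla z|_A^2\Big)
\le K\int f\,(d\,\eta+2z\eta').
\]
Next, $\partial_{x_k}f=F_{x_k}+F_\Lambda\cdot\nabla b_k$. Hence, \eqref{eq:A1} and
\eqref{eq:A2} give $|\nabla f|^2/f\le2K^2f+2K\sum_k|\nabla b_k|_A^2$. They also give
$|\nabla z|^2\le K|\nabla z|_A^2$. Therefore, with $C$ independent of $\eta$,
\begin{equation}\label{eq:energy}
\int\Big(\eta(z)\frac{|\nabla f|^2}f+\eta'(z)|\nabla z|^2\Big)
\le C\int f\,\big(\eta(z)+z\eta'(z)\big).
\end{equation}

\emph{Step 2: $f$ is bounded in every $L^s$ with $s<\infty$.} Let $\chi=1+\frac1d$, so
that $W^{1,2}(\Tt^d)\subset L^{2\chi}(\Tt^d)$. For $q\ge1$, take
$\eta(z)=e^{(q-1)z}$, which is comparable to $f^{q-1}$ by \eqref{eq:fz}. The first
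term in \eqref{eq:energy} gives
\[
\|f\|_{L^{q\chi}}^q\le C\|f^{q/2}\|_{W^{1,2}}^2\le C_q\int f^q\big(1+(q-1)z\big).
\]
With $q=1$, this bounds $f$ in $L^\chi$. Suppose that $f$ is bounded in $L^s$ for some
$s\ge\chi$, and take $q=s/\sqrt\chi\in(1,s)$. By \eqref{eq:fz}, the last integrand is
at most $C_sf^s$, so $f$ is bounded in $L^{s\sqrt\chi}$. By induction,
$\|f\|_{L^s}\le C_s$ for all $s<\infty$.

\emph{Step 3: $z$ is bounded.} For $l\ge0$, let $\Omega_l=\{z>l\}$ and take
$\eta(z)=(z-l)^+$. We use the second term in \eqref{eq:energy}, the bound $z\le Kf$,
and Step~2 with $s=2(d+2)$ to get
\[
\|(z-l)^+\|_{W^{1,2}}^2\le C\int_{\Omega_l}f^2\le C|\Omega_l|^{1-\frac1{d+2}}.
\]
By the H\"older and Sobolev inequalities,
\[
\phi(l):=\int(z-l)^+\le\|(z-l)^+\|_{L^{2\chi}}|\Omega_l|^{1-\frac1{2\chi}}
\le C|\Omega_l|^\gamma,\qquad\gamma=1+\frac1{2(d+1)(d+2)}>1.
\]
The function $\phi$ is Lipschitz, is positive on $[0,\max z)$, and satisfies
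$\phi'(l)=-|\Omega_l|$ a.e. Hence, $(\phi^{1-1/\gamma})'\le-c$ a.e.\ on that interval,
and so $c\max z\le\phi(0)^{1-1/\gamma}$. Because $\phi(0)=\int z\le C$ by
\eqref{eq:fz}, the proof is complete.
\end{proof}

\subsection{Existence}

We need three standard facts about linear equations on $\Tt^d$. Let $A$ be a symmetric
matrix field with $\lambda\,\mathrm{Id}\le A\le\lambda^{-1}\mathrm{Id}$. For an integer
$j\ge0$, let $X^j$ be the space of functions in $C^{j,1/2}(\Tt^d)$ with zero average.
\begin{enumerate}
\item[(a)] (De Giorgi--Nash; \cite[Theorem~8.24]{GT}.) If $v\in W^{1,2}$ solves
$\div(A\nabla v+g)=0$, then $\|v\|_{C^{0,\beta}}\le C(\|v\|_{L^2}+\|g\|_\infty)$,
where $\beta\in(0,1)$ and $C$ depend only on $d$ and $\lambda$.
\item[(b)] (Schauder; \cite[Chapter~6]{GT}.) If $\beta\in(0,1)$, $A,h\in C^{j,\beta}$,
and $v\in C^2$ solves $\operatorname{tr}(A\nabla^2v)=h$, then
$\|v\|_{C^{j+2,\beta}}\le C(\|v\|_\infty+\|h\|_{C^{j,\beta}})$, where $C$ depends only
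on $d$, $\lambda$, $j$, $\beta$, and $\|A\|_{C^{j,\beta}}$.
\item[(c)] (Lax--Milgram and Schauder.) If $A$ is smooth, then
$v\mapsto\div(A\nabla v)$ is an isomorphism from $X^{j+2}$ onto $X^j$.
\end{enumerate}

\begin{proposition}\label{Pr:exist}
If $F$ is admissible, then \eqref{eq:EL} has a solution $u\in C^\infty(\Tt^d)$. If
$F$ and $P$ depend smoothly on a finite-dimensional parameter $\sigma$, with $F$
admissible for each $\sigma$, then $u$ is smooth in $(\sigma,x)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:EL} can be written as
\begin{equation}\label{eq:nondiv}
\operatorname{tr}\big(F_{\Lambda\Lambda}(x,P+\nabla u)\nabla^2u\big)
=-\sum_kF_{\Lambda_kx_k}(x,P+\nabla u),
\end{equation}
so its $C^2$ solutions are smooth by repeated use of (b). By Remark~\ref{R:adm}, the
integrands $F^t=(1-t)e^{|\Lambda|^2/2}+tF$, $t\in[0,1]$, are admissible with the same
constant as $F$. Let $S$ be the set of $t\in[0,1]$ for which \eqref{eq:EL}, with $F^t$
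in place of $F$, has a smooth solution. Taking $u=0$ shows that $0\in S$.

The map $(t,u)\mapsto\div(F^t_\Lambda(x,P+\nabla u))$ is smooth from $\Rr\times X^2$
to $X^0$. At a solution with $t\in S$, its derivative in $u$ is an isomorphism by (c).
By the implicit function theorem, $S$ is open in $[0,1]$.

By Proposition~\ref{Pr:grad}, the solutions with $t\in S$ are uniformly Lipschitz.
Thus, the coefficients in \eqref{eq:diff} are bounded and elliptic uniformly in $t$,
and (a) bounds $\nabla u$ in $C^{0,\beta}$. Applying (b) repeatedly to
\eqref{eq:nondiv} bounds $u$ in every $C^j$. By the Arzel\`a--Ascoli theorem, $S$ is
closed. Hence, $1\in S$.

Finally, we apply the implicit function theorem in $X^{j+2}$ with $\sigma$ as the
parameter. By Lemma~\ref{L:uniq}, the local branch that it provides is the solution
$u$. So $\sigma\mapsto u\in X^{j+2}$ is smooth for every $j$, which proves the last
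claim.
\end{proof}

\section{The homogenized problem}\label{S:hom}

We now apply Section~\ref{S:exp} twice, first in the variable $y$ and then in the
variable $x$.

\subsection{The cell problem}

\begin{proposition}\label{Pr:cell}
Part (i) of Theorem~\ref{T:main} holds. Moreover, the representative of $\wt w$ with
zero average in $y$ is smooth in $(x,\Lambda,y)$.
\end{proposition}

\begin{proof}
The first equation in \eqref{eq:cell} says that
$\wt m=e^{-\wt H}E(x,y,\Lambda+\nabla_y\wt w)$, and the third then says that
$e^{\wt H}=\wt I[x,\Lambda;\wt w]$. The second becomes \eqref{eq:EL} in the variable
$y$, for the integrand $E(x,\cdot,\cdot)$ and with $\Lambda$ in place of $P$. This
integrand is admissible by Remark~\ref{R:adm}. The claims follow from
Lemma~\ref{L:uniq} and Proposition~\ref{Pr:exist} with $\sigma=(x,\Lambda)$.
\end{proof}

Define the smooth functions
\[
\wt b=\Lambda+\nabla_y\wt w,\qquad\wt\mu=E(x,y,\wt b),\qquad
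\wt F(x,\Lambda)=\langle\wt\mu\rangle=e^{\wt H(x,\Lambda)}.
\]
The next proposition shows that homogenization preserves admissibility.

\begin{proposition}\label{Pr:adm}
The integrand $\wt F$ is admissible, and $\wt F_\Lambda=\langle\wt\mu\,\wt b\rangle$.
\end{proposition}

\begin{proof}
The cell equation states that
\begin{equation}\label{eq:orth}
\langle\wt\mu\,\wt b\cdot\nabla_y\varphi\rangle=0
\quad\text{for all }\varphi\in C^\infty_\#(\Yd).
\end{equation}
Fix $\xi\in\Rr^d$, write $\partial_\xi=\xi\cdot\nabla_\Lambda$, and set
$\zeta=\partial_\xi\wt b=\xi+\nabla_y\partial_\xi\wt w$. Then
$\partial_\xi\wt\mu=\wt\mu\,\wt b\cdot\zeta$ and
$\partial_{x_k}\wt\mu=\wt\mu\,(V_{x_k}+\wt b\cdot\nabla_y\wt w_{x_k})$. By
\eqref{eq:orth},
\[
\partial_\xi\wt F=\langle\wt\mu\,\wt b\cdot\zeta\rangle
=\langle\wt\mu\,\wt b\rangle\cdot\xi,\qquad
\wt F_{x_k}=\langle\wt\mu\,V_{x_k}\rangle.
\]
We apply $\partial_\xi$ to $\langle\wt\mu\,\wt b\cdot\zeta\rangle$ and to
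$\langle\wt\mu\,V_{x_k}\rangle$. Since
$\partial_\xi\zeta=\nabla_y\partial_\xi^2\wt w$, \eqref{eq:orth} gives
\begin{equation}\label{eq:second}
\xi^T\wt F_{\Lambda\Lambda}\xi
=\langle\wt\mu\,|\zeta|^2\rangle+\langle\wt\mu\,(\wt b\cdot\zeta)^2\rangle,\qquad
\partial_\xi\wt F_{x_k}=\langle\wt\mu\,V_{x_k}\,\wt b\cdot\zeta\rangle.
\end{equation}

Let $M=\|V\|_\infty$ and $L=\|\nabla_xV\|_\infty$. Jensen's inequality, with
$\langle\wt b\rangle=\Lambda$, and the competitor $w=0$ yield
$e^{-M}\le e^{-|\Lambda|^2/2}\wt F\le e^M$. Also, $|\wt F_x|\le L\wt F$. Next,
$\langle\zeta\rangle=\xi$ and $\wt\mu\ge e^{-M}$, so the Cauchy--Schwarz inequality
gives
\[
|\xi|^2\le e^M\langle\wt\mu\,|\zeta|^2\rangle,\qquad
(\partial_\xi\wt F)^2+\sum_k(\partial_\xi\wt F_{x_k})^2
\le(1+L^2)\,\wt F\,\langle\wt\mu\,(\wt b\cdot\zeta)^2\rangle.
\]
In view of \eqref{eq:second}, both \eqref{eq:A1} and \eqref{eq:A2} hold with
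$K=e^M(1+L^2)$.
\end{proof}

\subsection{The homogenized and the two-scale homogenized problems}

\begin{proposition}\label{Pr:hom}
Part (ii) of Theorem~\ref{T:main} holds, and
$\ol I[u_0,u_1]=\widehat I[u_0]=e^{\ol H}$.
\end{proposition}

\begin{proof}
The first and third equations in \eqref{eq:hom} are equivalent to
\begin{equation}\label{eq:m0}
m_0=e^{-\ol H}\wt F(x,P+\nabla u_0),\qquad e^{\ol H}=\widehat I[u_0].
\end{equation}
Given these, $m_0D_\Lambda\wt H=e^{-\ol H}\wt F_\Lambda$, so the second equation is
\eqref{eq:EL} for $\wt F$. By Propositions~\ref{Pr:adm} and \ref{Pr:exist} and
Lemma~\ref{L:uniq}, Problem~\ref{P:hom} has exactly one solution, $(u_0,m_0,\ol H)$,
and $u_0$ is the only minimizer of $\widehat I$.

We turn to Problem~\ref{P:two}. By the uniqueness for the cell problem, the first and
third equations in \eqref{eq:two} hold if and only if
\begin{equation}\label{eq:u1}
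u_1(x,y)=\wt w(x,P+\nabla u_0(x),y),\qquad
m=e^{-\ol H}E(x,y,P+\nabla u_0+\nabla_yu_1),
\end{equation}
where $u_1$ is understood modulo functions of $x$. In that case, the definition of
$\wt F$ and Proposition~\ref{Pr:adm} give
\[
\langle m\rangle=e^{-\ol H}\wt F(x,P+\nabla u_0),\qquad
\langle m\,(P+\nabla u_0+\nabla_yu_1)\rangle=e^{-\ol H}\wt F_\Lambda(x,P+\nabla u_0).
\]
Thus, the remaining conditions in Problem~\ref{P:two} say precisely that
$(u_0,\langle m\rangle,\ol H)$ solves Problem~\ref{P:hom}. Therefore,
Problem~\ref{P:two} has exactly one solution. It is given by \eqref{eq:u1} and is
smooth.

Finally, let $(u,w)\in\mathcal U\times L^p(\Tt^d;\mathcal W)$. Using
Proposition~\ref{Pr:cell} for a.e.\ $x$, and then the minimality of $u_0$, we obtain
\[
\ol I[u,w]\ge\widehat I[u]\ge\widehat I[u_0]=\ol I[u_0,u_1].
\]
If both inequalities are equalities, the second forces $u=u_0$, and the first then
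forces $w(x,\cdot)=u_1(x,\cdot)$ in $\mathcal W$ for a.e.\ $x$.
\end{proof}

\section{Two-scale homogenization}\label{S:conv}

The passage to the limit rests on $e^s\ge1+s$, which gives, for all $\xi,r\in\Rr^d$,
\begin{equation}\label{eq:convex}
E(x,y,\xi+r)\ge E(x,y,\xi)\Big(1+\xi\cdot r+\frac{|r|^2}2\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{Pr:cell} and \ref{Pr:hom}, only (iii) and (iv) remain. Let
$(u_0,u_1,m,\ol H)$ solve Problem~\ref{P:two}, and define on $\Tt^d\times\Yd$
\[
b=P+\nabla u_0+\nabla_yu_1,\qquad\mu=E(x,y,b)=e^{\ol H}m,\qquad J=\mu b.
\]
By \eqref{eq:two}, $\div_yJ=0$ and $\div\langle J\rangle=0$. On $\Tt^d$, define
\[
\mu_\epsilon=E\Big(x,\frac x\epsilon,P+\nabla u_\epsilon\Big)
=e^{\ol H_\epsilon}m_\epsilon,\qquad
r_\epsilon=P+\nabla u_\epsilon-[b]_\epsilon.
\]
Then $\int\mu_\epsilon=I_\epsilon[u_\epsilon]=e^{\ol H_\epsilon}$. Below,
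$\theta\in C_c^\infty((0,1)^d)$ is a cutoff with $0\le\theta\le1$. Its only role is to
make $\theta[\psi]_\epsilon$ smooth on $\Tt^d$, for smooth $\psi$, when
$1/\epsilon\notin\Nn$.

\emph{Step 1: an upper bound for the energy.} By \eqref{eq:convex} and the second
equation in \eqref{eq:eps}, $I_\epsilon[u_\epsilon]\le I_\epsilon[v]$ for all
$v\in C^1(\Tt^d)$. Taking $v=0$ gives $\int e^{|P+\nabla u_\epsilon|^2/2}\le C$. Hence,
$(u_\epsilon)_\epsilon$ is bounded in $W^{1,q}(\Tt^d)$ for every $q<\infty$ and is
precompact in $L^2(\Tt^d)$. Next, take $v=u_0+\epsilon\theta[u_1]_\epsilon$, whose
gradient is $[\nabla u_0+\theta\nabla_yu_1]_\epsilon+O(\epsilon)$ uniformly in $x$. By
Lemma~\ref{L:avg}, $\limsup_{\epsilon\to0}I_\epsilon[u_\epsilon]\le\ol I[u_0,\theta u_1]$.
Letting $\theta\to1$ a.e., we obtain
\begin{equation}\label{eq:upper}
\limsup_{\epsilon\to0}\int\mu_\epsilon\le\ol I[u_0,u_1]
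=\lim_{\epsilon\to0}\int[\mu]_\epsilon.
\end{equation}

\emph{Step 2: the linear term vanishes.} We claim that
\begin{equation}\label{eq:linear}
\lim_{\epsilon\to0}\int[J]_\epsilon\cdot r_\epsilon=0.
\end{equation}
Let $G=J-\langle J\rangle$, so that $\div_yG=0$ and $\langle G\rangle=0$. Because
$\langle J\rangle$ is divergence free, an integration by parts gives
\[
\int[J]_\epsilon\cdot\nabla u_\epsilon=\int[G]_\epsilon\cdot\nabla u_\epsilon
=-\int u_\epsilon\,[\div_x(\theta G)]_\epsilon
+\int(1-\theta)[G]_\epsilon\cdot\nabla u_\epsilon.
\]
By Lemma~\ref{L:avg}, $[\div_x(\theta G)]_\epsilon\rightharpoonup0$ in $L^2$. Since
$(u_\epsilon)_\epsilon$ is precompact in $L^2$, the first term on the right tends to
zero. The second is bounded in absolute value by $C\|1-\theta\|_{L^2}$, which is as
small as we wish. So $\int[J]_\epsilon\cdot\nabla u_\epsilon\to0$. Moreover, again by
Lemma~\ref{L:avg},
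\[
\int[J\cdot(b-P)]_\epsilon\to
\int\langle J\rangle\cdot\nabla u_0+\int\langle J\cdot\nabla_yu_1\rangle=0.
\]
Subtracting these two limits gives \eqref{eq:linear}.

\emph{Step 3: conclusion.} By \eqref{eq:convex} with $\xi=[b]_\epsilon$ and
$r=r_\epsilon$,
\[
R_\epsilon:=\mu_\epsilon-[\mu]_\epsilon-[J]_\epsilon\cdot r_\epsilon
\ge\tfrac12e^{-\|V\|_\infty}|r_\epsilon|^2\ge0.
\]
On the other hand, \eqref{eq:upper} and \eqref{eq:linear} give
$\limsup_{\epsilon\to0}\int R_\epsilon\le0$. Therefore, $R_\epsilon\to0$ in $L^1$ and
$r_\epsilon\to0$ in $L^2$. By interpolation with the bounds of Step~1,
$r_\epsilon\to0$ in $L^q$ for every $q<\infty$. Furthermore,
\[
e^{\ol H_\epsilon}m_\epsilon-e^{\ol H}[m]_\epsilon
=R_\epsilon+[J]_\epsilon\cdot r_\epsilon\to0\quad\text{in }L^1(\Tt^d).
\]
Integrating, and using $\int m_\epsilon=1$ and $\int[m]_\epsilon\to1$, we find that
$\ol H_\epsilon\to\ol H$. This gives \eqref{eq:energies} and
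$m_\epsilon-[m]_\epsilon\to0$ in $L^1$, so (iv) holds.

By Lemma~\ref{L:avg}, (iv) implies the two-scale convergences in (iii). It also
implies that $m_\epsilon\rightharpoonup\langle m\rangle=m_0$ in $L^1$ and
$\nabla u_\epsilon\rightharpoonup\langle\nabla u_0+\nabla_yu_1\rangle=\nabla u_0$ in
$L^q$. Since $u_\epsilon$ and $u_0$ have zero average,
$u_\epsilon\rightharpoonup u_0$ in $W^{1,q}(\Tt^d)$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.~Allaire, \emph{Homogenization and two-scale convergence}, SIAM J.
Math. Anal. \textbf{23} (1992), 1482--1518.

\bibitem{CCCM} S.~Cacace, F.~Camilli, A.~Cesaroni, and C.~Marchi, \emph{An ergodic
problem for mean field games: qualitative properties and numerical simulations},
arXiv:1801.08828.

\bibitem{CDM} A.~Cesaroni, N.~Dirr, and C.~Marchi, \emph{Homogenization of a mean
field game system in the small noise limit}, SIAM J. Math. Anal. \textbf{48} (2016),
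2701--2729.

\bibitem{Ev} L.~C. Evans, \emph{Some new PDE methods for weak KAM theory}, Calc. Var.
Partial Differential Equations \textbf{17} (2003), 159--177.

\bibitem{FGY} R.~Ferreira, D.~Gomes, and X.~Yang, \emph{Two-scale homogenization of a
stationary mean-field game}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020),
article no.~17; arXiv:1905.02046.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HMC} M.~Huang, R.~P. Malham\'e, and P.~E. Caines, \emph{Large population
stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty
equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006), 221--251.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, \emph{Linear and Quasilinear
Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math.
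\textbf{2} (2007), 229--260.

\bibitem{LS} P.-L. Lions and P.~E. Souganidis, \emph{Homogenization of the
backward-forward mean-field games systems in periodic environments},
arXiv:1909.01250.

\bibitem{Ma} P.~Marcellini, \emph{Regularity for some scalar variational problems
under general growth conditions}, J. Optim. Theory Appl. \textbf{90} (1996), 161--181.

\bibitem{MNP} P.~Marcellini, A.~Nastasi, and C.~Pacchiano Camacho, \emph{Unified
a-priori estimates for minimizers under $p,q$-growth and exponential growth},
arXiv:2410.22875.

\bibitem{MM} E.~Mascolo and A.~P. Migliorini, \emph{Everywhere regularity for
vectorial functionals with general growth}, ESAIM Control Optim. Calc. Var.
\textbf{9} (2003), 399--418.

\bibitem{Mu} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup.
Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{Ng} G.~Nguetseng, \emph{A general convergence result for a functional
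related to the theory of homogenization}, SIAM J. Math. Anal. \textbf{20} (1989),
608--623.

\bibitem{SM} H.~S\'anchez Morgado, \emph{Time-periodic Evans approach to weak KAM
theory}, arXiv:1712.10275.

\bibitem{St} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier
(Grenoble) \textbf{15} (1965), 189--257.

\end{thebibliography}

\end{document}
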